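# From Weak Chaos to Anomalous Diffusion: An Escape Rate Formula

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The diffusion coefficient of a chaotic system can be recovered from the orbits that never leave a large sample. Let $\mathcal C_L$ be this repeller for a chain of length $L$. The escape rate formalism [GN90, KG85] gives $D=\lim_{L\to\infty}(L/\pi)^2[\lambda(\mathcal C_L)-h_{KS}(\mathcal C_L)]$, and the bracket can be rewritten in terms of the codimension of $\mathcal C_L$ [GB95]. The review [Kla08] derives this formula for a piecewise linear Markov map. It closes by asking for a corresponding theory of anomalous diffusion in weakly chaotic systems.

The obstacle is that for a subdiffusive intermittent map the ordinary diffusion coefficient, Ljapunov exponent and escape rate all vanish. Generalized Ljapunov exponents are known for closed systems [Zwe00, KB09, Kla13], and they have been related to the drift under a bias [Aki12]. Algebraic escape through a fixed hole is also well studied [Dah99, DF16], as is the dimension of the surviving set [DT17]. However, Brevitt and Klages [BK25] recently found that a hole suppresses the stretching of the surviving orbits. They concluded that no suitable escape rate formalism can exist for weak chaos.

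Here we construct such a formalism. We take the rate of stretching from the closed system and use the repeller only through its dimension, which does not depend on how time is measured. For intermittent maps whose large-scale motion obeys $\partial_t^\alpha P=-D(-\partial_x^2)^{\beta/2}P$, we prove

$$D=\lambda_\alpha\lim_{L\to\infty}\frac{L^\beta}{\Lambda_1}\,\bigl(1-\dim_H\mathcal C_L\bigr).\tag{1.1}$$

Here $\lambda_\alpha$ is the generalized Ljapunov exponent and $\Lambda_1$ is the lowest Dirichlet eigenvalue of $(-\partial_x^2)^{\beta/2}$ on $(0,1)$. We also prove that $\lambda_\alpha(1-\dim_H\mathcal C_L)$ is the rate in a Mittag-Leffler law of escape. The results cover subdiffusion, superdiffusion and their combination, and they need no Markov partition. They apply to the subdiffusive model of [Kla08] at every parameter value for which particles can leave a cell.

Chapter 2 introduces the maps and quantifies their weak chaos. Chapter 3 derives their transport on the infinite line. Both chapters adapt known methods to obtain the exact constants we need. Chapter 4 contains the new results, Theorems 1 and 2.

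## 2 Weak chaos

We first define our maps and remove their laminar phases by inducing. We then extract stretching and transport from one eigenvalue of the induced Frobenius-Perron operator. This chapter draws on [Ryc83, Zwe98, AD01, MT12]. We use standard Abelian and Tauberian theorems from [BGT87].

### 2.1 Dynamics of intermittent maps

Let $F(x+1)=F(x)+1$ and $F(-x)=-F(x)$. On the unit interval write $F=f+v$ with $f\in[0,1)$ and $v\in\mathbb Z$. Put $X_n=\lfloor F^n(x)\rfloor$, and let $\langle\cdot\rangle$ be the uniform average over $x\in[0,1)$.

**Definition 1.** $F$ is an *intermittent chain* if the following conditions hold.

- **(A1)** Finitely many points cut $(0,1)$ into open branch intervals. On each of them $v$ is constant, $f$ is $C^2$ and $|f'|>1$.
- **(A2)** Each end of a branch interval is of one of two kinds. Either $f$ extends to it as a $C^2$ function with $|f'|>1$, or it is a *marginal point* $p$. Near a marginal point $f$ reads $x\mapsto x+a_px^{z_p}$, where $x$ is the distance from $p$, $a_p>0$ and $z_p>1$. The two sides of a point count separately.
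- **(A3)** For every interval $J$, finitely many of the sets $f^n(J)$ cover all but finitely many points of $(0,1)$.
- **(A4)** Motion is not confined: $\sup_n\|X_n\|_\infty=\infty$.

We disregard the countably many orbits that hit a cut point. Let $v_p$ be the value of $v$ at a marginal point $p$. We call $p$ a *trap* if $v_p=0$ and an *accelerator* otherwise. With $\theta_p=1/(z_p-1)$ and $\min\emptyset=\infty$, set

$$\theta=\min_p\theta_p,\qquad\theta'=\min_{v_p\ne0}\theta_p,\qquad\alpha=\min(1,\theta),\qquad\beta=\min(2,\theta').$$

Always $\alpha\le\beta$. Equality is the ballistic case.

**Example 1.** The lifted Pomeau-Manneville maps are given by

$$F(x)=x+ax^z+v_0\quad(0<x<\tfrac12),\qquad z>1,\quad a>2^{z-1},\quad v_0\in\mathbb Z.\tag{2.1}$$

For $v_0=0$ this is the model of [GT84, Kor07, Kla08], and $a>2^{z-1}$ is exactly the condition for particles to leave a cell. For $v_0=-1$ and $a=2^z$ it is the superdiffusive model of [GNZ85, ZK93].

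Conditions (A1) and (A2) are clear. Since $f$ does not depend on $v_0$, we may check (A3) for $v_0=0$. Put $h_0=F(\frac12-)>1$, and let $J\subset(0,1)$ be an open interval.

- If $\frac12\notin J$, convexity gives $|F(J)|\ge(1+a|J|^{z-1})|J|$.
- If $\frac12\in J$, the mean slope on the longer of its two parts is at least $2h_0$. So $F(J)$ contains an interval of length $h_0|J|$.

Lengths therefore grow geometrically until an image contains an integer. The iterates of any interval $(0,\epsilon)$ eventually cover $(0,h_0)$, which proves (A3). They then also cover $(1,\frac32)$, and hence every $(j,j+\frac12)$ with $j\ge1$. This gives (A4) for $v_0=0$, and for $v_0\neq0$ it is immediate.

### 2.2 The induced map

Let $U_p$ be the one-sided neighbourhood of $p$ of length $\eta$. Choose $\eta$ so small that the sets $f(U_p)$ are disjoint and lie where the form in (A2) holds. Add the ends of the $U_p$ to the cut points, and let $Y=(0,1)\setminus\bigcup_pU_p$.

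Let $R$ be the first return time to $Y$, and put

$$G=f^R,\qquad V=X_R,\qquad V^*=\max_{i\le R}|X_i|,\qquad\ell=\ln|G'|.$$

The branches $Z$ of $G$ are the intervals on which the itinerary up to the return is constant. A branch passing through $U_p$ has $V=v+(R-1)v_p$.

We write $\mathcal L$ for the Frobenius-Perron operator of $G$. It acts on the space $BV$ of functions of bounded variation on $Y$, with norm $\|\cdot\|$.

**Lemma 1.**

(a) We have $\inf|G'|>1$ and $\sup|G''|/G'^2<\infty$, and there are only finitely many images $G(Z)$. Branches through $U_p$ satisfy $|G'|\asymp|Z|^{-1}\asymp R^{1+\theta_p}$.

(b) The number $1$ is a simple isolated eigenvalue of $\mathcal L$. The invariant probability $d\mu=\rho\,dy$ has $\inf\rho>0$.

(c) The branches through $U_p$ with $R>n$ have total $\mu$-measure $\sim c_pn^{-\theta_p}$, where $c_p>0$.

*Proof.* (a) In the coordinate at $p$ define $\eta_0=\eta$ and $f(\eta_{n+1})=\eta_n$. The increments of $\eta_n^{1-z_p}$ tend to $a_p(z_p-1)$, so $\eta_n\sim(a_p(z_p-1)n)^{-\theta_p}$.

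Points of $(\eta_n,\eta_{n-1})$ leave $U_p$ after $n$ steps. The oscillations of the monotone function $\ln f'$ over these intervals are summable. Hence $(f^n)'\asymp n^{1+\theta_p}$ on $(\eta_n,\eta_{n-1})$, and by the chain rule

$$\frac{|(f^n)''|}{((f^n)')^2}\le C\sum_{m\le n}\eta_m^{z_p-2}m^{-1-\theta_p}\le C\sum_m m^{-2}.$$

All but finitely many branches have one of the images $f(U_p)\setminus U_p$. This proves (a).

(b) By (a), the function $1/|G'|$, set to zero at branch ends, has bounded variation and supremum below one. Rychlik's theorem [Ryc83] states that $\mathcal L$ is then quasi-compact on $BV$ and has an invariant density there.

A nonzero fixed function $g\ge0$ in $BV$ is bounded below on some interval. By (A3) and the boundedness of $f'$, it is bounded below on all of $Y$. The positive and negative parts of a real fixed function are again fixed, so one of them vanishes. The fixed space is thus one-dimensional. There is no Jordan block, because $\mathcal L$ preserves integrals.

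(c) By (A3), $f(Y)$ accumulates at $p$ inside $U_p$. Being a finite union of intervals, it contains a one-sided neighbourhood of $p$. The image of $\mu$ under $f$ therefore has a $BV$ density with a positive limit at $p$. Integrating this density over $(0,\eta_{n-1})$ gives (c). ∎

### 2.3 The dispersion relation

For real $k$ and small $s,u\ge0$ define

$$\mathcal L_{k,s,u}\,g=\mathcal L\bigl(e^{-ikV-sR+u\ell}g\bigr).$$

By Lemma 1(a),

$$\|\mathcal L(1_Z\ell^je^{u\ell}g)\|\le C|Z|^{1-u}(1+|\ln|Z||)^j\|g\|\qquad(j=0,1,2),$$

and these bounds are summable over $Z$ for small $u$. So $\mathcal L_{k,s,u}$ and its $u$-derivative are norm continuous in $(k,s,u)$.

Near the origin the eigenvalue $1$ therefore continues to a simple eigenvalue $\chi(k,s,u)$. Its eigenfunction $\rho_{k,s,u}$, normalized to have integral one, is a Lipschitz function of the operator. Put

$$\Phi(s)=\int(1-e^{-sR})\,d\mu,\qquad\Psi(k)=1-\chi(k,0,0),\qquad\bar\ell=\int\ell\,d\mu\in(0,\infty).$$

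The reflection $y\mapsto1-y$ commutes with $G$ and reverses $V$. Hence $\Psi$ is real and even.

**Lemma 2.** There are constants $c_\Phi,c_\Psi>0$ such that, as $(k,s,u)\to0$:

(a) $\Phi(s)\sim c_\Phi s^\alpha$, with an extra factor $\ln(1/s)$ if $\theta=1$.

(b) $\Psi(k)\sim c_\Psi|k|^\beta$, with an extra factor $\ln(1/|k|)$ if $\theta'=2$.

(c) If $\alpha<\beta$, then

$$\int\min(1,|k|V^*)\min(1,sR)\,d\mu=o(\Phi(s)).\tag{2.2}$$

(d) If $\alpha<\beta$, or $k=0$, or $s=0$, then

$$1-\chi(k,s,u)=\Psi(k)+(1+o(1))\Phi(s)-(1+o(1))\bar\ell u.\tag{2.3}$$

*Proof.* Part (a) follows from Lemma 1(c) by the Abelian theorem. For the rest we use the identity

$$1-\chi(k,s,0)=\int(1-e^{-ikV-sR})\rho_{k,s,0}\,dy.$$

(b) Suppose first that $\theta'\le2$, and put $\delta(k)=\int\min(1,|kV|)\,d\mu$. Then $\|\rho_{k,0,0}-\rho\|\le C\delta(k)$, so

$$\Psi(k)=\int(1-\cos kV)\,d\mu+O(\delta(k)^2).$$

Lemma 1(c) gives $\mu(|V|>x)\sim Cx^{-\beta}$. So the integral has the stated asymptotics, and $\delta(k)^2$ is of smaller order.

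If $\theta'>2$, then $V\in L^2(\mu)$ and $\int V\,d\mu=0$. Let $\psi\in BV$ solve $(1-\mathcal L)(\psi\rho)=\mathcal L(V\rho)$ with $\int\psi\,d\mu=0$. Then $\rho_{k,0,0}=\rho-ik\psi\rho+o(k)$, and so $\Psi(k)\sim\sigma^2k^2/2$ with

$$\sigma^2=\int(V^2+2V\psi)\,d\mu=\int M^2d\mu,\qquad M=V+\psi-\psi\circ G,\qquad\mathcal L(M\rho)=0.\tag{2.4}$$

If $\sigma=0$, the Birkhoff sums of $V$ are uniformly bounded. Then there are no accelerators and $X_n$ is bounded, contrary to (A4).

(c) Branches that pass no accelerator have bounded $V^*$ and contribute $O(|k|\Phi(s))$. On the others $V^*\le CR$. For $0<b<\min(1,\beta-\alpha)$ the integrand is there at most $C|k|^bs^\alpha R^{b+\alpha}$. The function $R^{b+\alpha}$ is integrable over these branches, and $s^\alpha=O(\Phi(s))$.

(d) We have

$$1-\chi(k,s,0)=\Psi(k)+\int(1-e^{-ikV})(\rho_{k,s,0}-\rho_{k,0,0})\,dy+\int e^{-ikV}(1-e^{-sR})\rho_{k,s,0}\,dy.$$

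The first integral is $o(\Phi(s))$, since $\|\rho_{k,s,0}-\rho_{k,0,0}\|\le C\Phi(s)$. The second is $(1+o(1))\Phi(s)$ by (2.2), which is not needed if $k=0$ or $s=0$. Finally, $\partial_u\chi$ is continuous and equals $\bar\ell$ at the origin. ∎

### 2.4 Ljapunov exponents for weak chaos

**Definition 2** [KB09, Kla13]. The *mean stretching* is $S_n=\langle\ln|(F^n)'|\rangle$. The *generalized Ljapunov exponent* is

$$\lambda_\alpha=\lim_{n\to\infty}\Gamma(1+\alpha)\,S_n/n^\alpha.$$

Let $\tau$ be the first entrance time into $Y$. Let $\rho^{\rm in}_{k,s}$ be the density of the image of $e^{-ikX_\tau-s\tau}dx$ under $f^\tau$. By the proof of Lemma 1, the set $\{\tau=n\}$ contributes $O(n^{-1-\theta})$ to its norm. So $\rho^{\rm in}_{k,s}$ tends in $BV$ to a probability density $\rho^{\rm in}$ as $(k,s)\to0$.

Also $|\{\tau>n\}|\le C\mu(R>n)$, so

$$\Bigl\langle\sum_{n<\tau}e^{-sn}\Bigr\rangle=O(\Phi(s)/s).\tag{2.5}$$

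For $s>0$ the series $\sum_m\mathcal L_{k,s,0}^m$ converges on $L^1$ to the resolvent. Splitting off the leading eigenvalue gives, uniformly on $Y$,

$$\sum_{m\ge0}\mathcal L_{k,s,0}^m\,\rho^{\rm in}_{k,s}=\frac{\rho+o(1)}{1-\chi(k,s,0)}\qquad((k,s)\to0).\tag{2.6}$$

**Proposition 1.** $S_n\sim\bar\ell/(\Gamma(1+\alpha)\Phi(1/n))$. In particular, $\lambda_\alpha=\bar\ell/c_\Phi$ if $\theta\ne1$.

*Proof.* Put $\ell_s=\sum_{i<R}e^{-si}\ln|f'\circ f^i|$, which increases to $\ell$ as $s\downarrow0$. Decomposing orbits into excursions from $Y$ gives

$$\sum_ne^{-sn}(S_{n+1}-S_n)=O(1)+\int\ell_s\sum_m\mathcal L_{0,s,0}^m\rho^{\rm in}_{0,s}\,dy\sim\frac{\bar\ell}{\Phi(s)}.$$

Since $S_n$ is increasing, Karamata's Tauberian theorem applies. ∎

## 3 Anomalous diffusion

We now identify the transport coefficients on the infinite line. The random walk theory of [Kor07, Kla08] obtains them approximately, by assuming independent jumps. No such assumption is made here. For related limit theorems in the Markov case see [Tho14].

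### 3.1 A fractional diffusion equation

**Proposition 2.** If $\alpha<\beta$, then as $(k,s)\to0$ with $s>0$,

$$\sum_ne^{-sn}\langle e^{-ikX_n}\rangle\sim\frac{\Phi(s)}{s\,[\Phi(s)+\Psi(k)]}.\tag{3.1}$$

*Proof.* Let $q_{k,s}=\sum_{i<R}e^{-si-ikX_i}$. Up to the term (2.5), the left side is the integral of $q_{k,s}$ against (2.6). We have

$$|q_{k,s}|\le q_{0,s}\le Cs^{-1}\min(1,sR),\qquad|q_{k,s}-q_{0,s}|\le Cq_{0,s}\min(1,|k|V^*),$$

and $\int q_{0,s}\,d\mu\sim\Phi(s)/s$. Now use (2.2) and (2.3). ∎

For $\theta\ne1$ and $\theta'\ne2$, the right side of (3.1) is asymptotic to $s^{\alpha-1}/(s^\alpha+D|k|^\beta)$. This is the Fourier-Laplace propagator of

$$\partial_t^\alpha P=-D\,\mathcal AP,\qquad\mathcal A=(-\partial_x^2)^{\beta/2},\qquad D=c_\Psi/c_\Phi,\tag{3.2}$$

with the Caputo time derivative. This defines the anomalous diffusion coefficient $D$.

### 3.2 The mean square displacement

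**Proposition 3.** If there are no accelerators, then $\langle X_n^2\rangle\sim\sigma^2/(\Gamma(1+\alpha)\Phi(1/n))$.

*Proof.* Put $r_n=1/\Phi(1/n)$ and $V_m=\sum_{i<m}V\circ G^i$. Let $N_n$ count the visits to $Y$ before time $n$. Then $X_n=V_{N_n}\circ f^\tau$, and $f^\tau$ has a bounded density.

By (2.4), the $M\circ G^i$ are bounded reverse martingale differences [Gor69]. The Burkholder and Doob inequalities therefore give

$$\int\max_{i\le m}|V_i|^{2j}d\mu\le C_jm^j.\tag{3.3}$$

For large $n$ the eigenfunction $\rho_{0,1/n,0}$ is bounded below, so

$$|\{N_n>m\}|\le e\int\mathcal L_{0,1/n,0}^m\rho^{\rm in}dy\le C\chi(0,1/n,0)^m\le Ce^{-m/(2r_n)}.$$

Split according to the integer part of $N_n/r_n$ and apply the Cauchy-Schwarz inequality. This gives

$$\langle X_n^4\rangle\le Cr_n^2.\tag{3.4}$$

Now let $n$ be an independent random time with law $(1-e^{-s})e^{-sn}$. By (3.1), $\sqrt{\Phi(s)}\,X_n$ converges in law as $s\to0$. The limit has characteristic function $(1+\sigma^2\xi^2/2)^{-1}$, and hence variance $\sigma^2$. The fourth moments stay bounded by (3.4), because concavity of $\Phi$ gives $\Phi(s)r_n\le\max(1,sn)$. So the second moments converge, and Karamata's theorem yields

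$$\sum_{i\le n}\langle X_i^2\rangle\sim\frac{\sigma^2nr_n}{\Gamma(2+\alpha)}.\tag{3.5}$$

It remains to remove the averaging. Let $n\le n'\le(1+\delta)n$ with $\delta$ small. The proof of Proposition 1, with $1_Y$ in place of $\ln|f'|$, gives $\langle N_n\rangle\sim r_n/\Gamma(1+\alpha)$. By Markov's inequality the event

$$E=\{N_{n'}\le\delta^{-1/4}r_n,\ \ N_{n'}-N_n\le\delta^{1/2}r_n\}$$

has probability $1-O(\delta^{1/4})$ for large $n$.

Apply (3.3) to $O(\delta^{-3/4})$ consecutive blocks of length $\lceil\delta^{1/2}r_n\rceil$. This gives $\langle1_E(X_{n'}-X_n)^4\rangle\le C\delta^{1/4}r_n^2$. Using (3.4) off $E$, we obtain $\langle(X_{n'}-X_n)^2\rangle\le C\delta^{1/8}r_n$. Hence

$$|\langle X_{n'}^2\rangle-\langle X_n^2\rangle|\le C\delta^{1/16}r_n.$$

Subtract (3.5) at $n$ from (3.5) at $(1+\delta)n$, and let $\delta\to0$. ∎

For $\theta\neq1$ the generalized diffusion coefficient $K=\lim\langle X_n^2\rangle/n^\alpha$ thus exists and equals $2D/\Gamma(1+\alpha)$.

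## 4 Escape rate formalism for anomalous diffusion

We now open the chain. We state the two main results, set up the formalism in three steps, and apply it first to the repeller and then to the escape process.

### 4.1 Open systems and their repellers

**Definition 3.** For $L\in\mathbb N$, the *repeller* $\mathcal C_L$ consists of the points whose $F$-orbit stays in $[0,L)$ forever. Its Hausdorff dimension is $d_L$. The *survival probability* $P_L(n)$ is the fraction of $[0,L)$ that stays in $[0,L)$ up to time $n$.

For an invariant probability $\nu$ on $\mathcal C_L$ put $\lambda(\nu)=\int\ln|F'|\,d\nu$.

Let $0<\Lambda_1<\Lambda_2\le\dots$ be the eigenvalues of $\mathcal A$ on $(0,1)$, for functions vanishing outside this interval. Let $e_m$ be orthonormal eigenfunctions and $b_m=\int e_m$. For $\beta=2$ we have $\Lambda_m=(m\pi)^2$.

**Theorem 1 (escape rate formula).** For every intermittent chain, as $L\to\infty$,

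$$1-d_L\ \sim\ \inf_\nu\frac{\lambda(\nu)-h_{KS}(\nu)}{\lambda(\nu)}\ \sim\ \frac{\Lambda_1\Psi(1/L)}{\bar\ell}.\tag{4.1}$$

The infimum runs over ergodic invariant probabilities on $\mathcal C_L$ with $\lambda(\nu)>0$. In particular:

(a) If $\alpha<\beta$, $\theta\ne1$ and $\theta'\ne2$, the coefficient in (3.2) is

$$D=\lambda_\alpha\lim_{L\to\infty}\frac{L^\beta}{\Lambda_1}(1-d_L).$$

(b) If there are no accelerators, then for all values of the exponents $z_p$,

$$\lim_{n\to\infty}\frac{\langle X_n^2\rangle}{S_n}=2\lim_{L\to\infty}\Bigl(\frac L\pi\Bigr)^2(1-d_L)\in(0,\infty).$$

Let $E_\alpha(x)=\sum_jx^j/\Gamma(1+\alpha j)$ be the Mittag-Leffler function, and put $\mathcal S(x)=\sum_mb_m^2E_\alpha(-\Lambda_mx)$. The survival probability for (3.2) on an interval of length $L$ is $\mathcal S(Dt^\alpha/L^\beta)$ [MK00, CMN12].

**Theorem 2 (law of escape).** Let $\alpha<\beta$, and put $x_{L,n}=\Gamma(1+\alpha)(1-d_L)S_n/\Lambda_1$. Then

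$$\lim_{L\to\infty}\ \sup_{n\ge0}\,\bigl|P_L(n)-\mathcal S(x_{L,n})\bigr|=0.$$

If moreover $\alpha<1$, then $P_L(n)/\mathcal S(x_{L,n})\to1$ uniformly in $n\ge0$.

### 4.2 Basic idea of the formalism

Without a Markov partition the open chain cannot be diagonalized. We therefore build approximate solutions that bound the true ones from above and below, in the spirit of the perturbed test function method [Eva89]. For independent steps, the related small deviation asymptotics go back to [Mog74].

A *profile* is a real function of the form $C_c^\infty(\mathbb R)$ plus a constant. The operator $\mathcal A$ annihilates constants.

**Step 1: The fractional diffusion equation with absorbing boundaries.** Put $I(A)=\sum_mb_m^2/(\Lambda_m+A)$.

**Lemma 3.**

(a) If $0<B<\Lambda_1$, there is a profile with $\inf\phi>0$ and $\mathcal A\phi>B\phi$ on $[0,1]$.

(b) If $\Lambda_1<B<2\Lambda_1$, there are $\delta>0$ and a profile $\phi$ such that $\phi$ is positive somewhere, $\phi\le-\delta$ outside $(\delta,1-\delta)$, and $\mathcal A\phi<B\phi$ on $[0,1]$.

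(c) Let $A\ge0$. For small $\delta>0$ there are profiles with $\phi_+\ge\delta$ everywhere, $\phi_-\le-\delta$ outside $(\delta,1-\delta)$, and

$$\pm(\mathcal A\phi_\pm+A\phi_\pm-1)\ge\delta\quad\text{on }[0,1].$$

As $\delta\to0$ they satisfy $\int_0^1\phi_+\le I(A)+o(1)$ and $\int_\delta^{1-\delta}\phi_-\ge I(A)-o(1)$.

*Proof.* Let $\mathcal A_J$ be the Dirichlet operator on an interval $J$. Its eigenvalues are $\Lambda_m|J|^{-\beta}$, and its ground state is positive in $J$. It generates the killed stable process, so $0\le e^{-t\mathcal A_J}w\le e^{-t\mathcal A}w$ for $w\ge0$. Hence a function $w\ge0$ in its domain, extended by zero, satisfies as a distribution

$$\mathcal Aw=\mathcal A_Jw\ \text{ in }J,\qquad\mathcal Aw\le1_J\,\mathcal A_Jw\ \text{ on }\mathbb R.$$

Let $J_+=(-2\delta,1+2\delta)$ and $J_-=(2\delta,1-2\delta)$. Let $\zeta\ge0$ be a mollifier supported in $[-\delta,\delta]$.

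(a) Take $\delta$ small, convolve the ground state of $J_+$ with $\zeta$, and add a small positive constant.

(b) For $\beta<2$, let $\phi_0$ be the ground state of $J_-$ convolved with $\zeta$. Then $\mathcal A\phi_0\le\Lambda_1|J_-|^{-\beta}\phi_0$. Wherever $\phi_0=0$, the singular integral formula for $\mathcal A$ gives $\mathcal A\phi_0<0$. So for small $\delta$ we have $\mathcal A\phi_0<B\phi_0$ on $[0,1]$. Subtract a small constant, and decrease $\delta$ if necessary.

For $\beta=2$, take $\phi=\cos(\sqrt B(x-\frac12))+c$ on $[0,1]$ with small $c>0$. This is negative at both ends, and $\mathcal A\phi-B\phi=-Bc$. Extend it by negative values.

(c) Let $w_\pm=(\mathcal A_{J_\pm}+A)^{-1}1$, and set $\phi_\pm=(1\pm\delta)\,\zeta*w_\pm\pm\delta$. The integrals are controlled by

$$\int w_\pm=|J_\pm|\sum_m\frac{b_m^2}{\Lambda_m|J_\pm|^{-\beta}+A}\to I(A).\qquad∎$$

**Step 2: The Frobenius-Perron equation on the chain.** The first return map of $F$ to $\hat Y=Y+\mathbb Z$ is $\hat G(y+j)=G(y)+j+V(y)$. Its weighted operator is

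$$\hat{\mathcal L}_{s,u}W(x)=\sum_{\hat G(x')=x}e^{-sR(x')}|\hat G'(x')|^{u-1}W(x').$$

It is positive and bounded on $L^\infty(\hat Y)$. The function $y+j\mapsto e^{ikj}\rho_{k,s,u}(y)$ is an eigenfunction with eigenvalue $\chi(k,s,u)$.

Absorbing boundaries are imposed by cutting the operator off to a range of cells. We write $Q_+$ for the cut-off to the cells $0\le j<L$. We write $Q_-$ for the cut-off to the *inner cells* $\delta L\le j\le(1-\delta)L$.

During an excursion from $\hat Y$, the cell index is monotone after the first step. So for large $L$, a $\hat G$-orbit in the inner cells comes from an $F$-orbit in $[0,L)$.

**Step 3: Matching.** From now on $\varepsilon=\Psi(1/L)$.

**Lemma 4.** Let $L\to\infty$, with $s,u\ge0$ depending on $L$ in such a way that $\Phi(s)/\varepsilon\to A<\infty$ and $\bar\ell u/\varepsilon\to B<\infty$. Assume $s=0$ or $\alpha<\beta$. Then for every profile $\phi$ there are real functions $W$ on $\hat Y$ such that, uniformly in $y$ and $j$,

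$$W(y+j)=\phi(j/L)\rho(y)+o(1),$$

$$\varepsilon^{-1}(W-\hat{\mathcal L}_{s,u}W)(y+j)=[\mathcal A\phi+(A-B)\phi](j/L)\,\rho(y)+o(1).$$

*Proof.* Write $\phi(x)=c+\int e^{i\xi x}\hat\phi(\xi)\,d\xi$, where $\hat\phi$ decays rapidly. Set

$$W(y+j)=c\rho_{0,s,u}(y)+\int_{|\xi|\le\sqrt L}\hat\phi(\xi)e^{i\xi j/L}\rho_{\xi/L,s,u}(y)\,d\xi.$$

This is real, because $\rho_{-k,s,u}=\overline{\rho_{k,s,u}}$. The eigenfunctions tend to $\rho$ uniformly.

Applying $\varepsilon^{-1}(1-\hat{\mathcal L}_{s,u})$ multiplies the mode $\xi$ by $\varepsilon^{-1}(1-\chi(\xi/L,s,u))$. By Lemma 2 this factor tends to $|\xi|^\beta+A-B$ and is bounded by $C(1+\xi^2)$. Dominated convergence proves both claims. ∎

### 4.3 The dimension of the repeller

We now prove Theorem 1. We need the following theorem of Hofbauer and Raith [HR92]. Suppose a piecewise monotone interval map has a derivative of bounded variation, and $\nu$ is ergodic with $\lambda(\nu)>0$. Then $h_{KS}(\nu)/\lambda(\nu)$ is the infimum of the Hausdorff dimensions of sets of full $\nu$-measure.

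Applied to $F\bmod L$, this theorem gives

$$h_{KS}(\nu)/\lambda(\nu)\le d_L\tag{4.2}$$

for every $\nu$ in (4.1).

Fix $B>0$, and put $u=B\varepsilon/\bar\ell$ and $t=1-u$. We show that for large $L$:

- $d_L\le t$ if $B<\Lambda_1$;
- some $\nu$ has $h_{KS}(\nu)>t\lambda(\nu)$ if $\Lambda_1<B<2\Lambda_1$.

Together with (4.2), these two claims prove (4.1). Parts (a) and (b) then follow from Lemma 2 and Propositions 1 and 3.

**The case $B<\Lambda_1$.** Take $s=0$ and apply Lemma 4 to the profile of Lemma 3(a). Fix a large $L$. Then $W$ is bounded below by a positive constant, and $Q_+W\le rW$ on $\hat Y\cap[0,L)$ for some $r<1$. Hence $\int Q_+^m1\le Cr^m$.

Let $Z$ run over the intervals of monotonicity of $\hat G^m$ that survive $m$ returns in $[0,L)$. With $w_Z=\sup_Z|(\hat G^m)'|^{-1}$, put

$$\Omega_m=\sum_Zw_Z^t,\qquad\Omega_m'=\sum_Zw_Z^t\,|\hat G^m(Z)|.$$

These sums are finite by Lemma 1(a). Bounded distortion gives $\Omega_m'\le C\int Q_+^m1\le Cr^m$.

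To control intervals with short images, choose $N$ with $2(\inf|G'|)^{-Nt}\le\frac12$. Like $G$, the iterate $G^N$ has finitely many branch images. Let $\delta_N>0$ be their minimal length.

The interval $\hat G^m(Z)$ contains all the branches of $\hat G^N$ that it meets, with at most two exceptions. The exceptions contribute at most $\frac12w_Z^t$ to $\Omega_{m+N}$. The other pieces have images of length at least $\delta_N$. Therefore

$$\Omega_{m+N}\le\tfrac12\Omega_m+\delta_N^{-1}\Omega'_{m+N},$$

and $\Omega_m\to0$. Since $|Z|\le w_Z$, the set of points that survive forever under $\hat G$ has zero $t$-dimensional Hausdorff measure. The repeller is covered by countably many Lipschitz images of this set, so $d_L\le t$.

**The case $\Lambda_1<B<2\Lambda_1$.** Take $s=0$ and apply Lemma 4 to the profile of Lemma 3(b). Fix a large $L$. Then $W$ is negative outside the inner cells and positive on some cell. On the inner cells $\hat{\mathcal L}_{0,u}W\ge W+c\varepsilon$ for some $c>0$.

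By norm continuity, $\hat{\mathcal L}_{s,u}W\ge W$ on the inner cells for some $s>0$. With this $s$, the positive part $W^+$ satisfies $Q_-W^+\ge W^+$. Hence $\sum_m\int Q_-^m1=\infty$.

We translate this back to $F$. Call a word $\omega_0\dots\omega_{n-1}$ of branch intervals in $[0,L)$ admissible if the interval $Z=\{x:F^i(x)\in\omega_i,\ i<n\}$ is nonempty. Each time $n$ is at most one return time of a given orbit, and

$$\int_Z|(F^n)'|^udx\le\sup_Z|(F^n)'|^{-t}.$$

The divergence above therefore implies

$$\sum_ne^{-sn}\sum_{Z\text{ of length }n}\sup_Z|(F^n)'|^{-t}=\infty.\tag{4.3}$$

Add a symbol $\dagger$, which may be followed only by $\dagger$. Let $\Sigma$ be the subshift of sequences all of whose initial $\dagger$-free words are admissible. Define $\varphi(\omega)$ as the supremum of $\inf_Z\ln|F'|$ over these initial words, and put $\varphi(\dagger\dagger\dots)=0$.

For a $\dagger$-free sequence the intervals $Z$ shrink to a point $x(\omega)$. Indeed, the sequence either visits $\hat Y$ infinitely often or eventually stays in translates of one $U_p$. So $\varphi$ is continuous.

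On the sequence $\omega_0\dots\omega_{n-1}\dagger\dagger\dots$, the $n$-th Birkhoff sum of $\varphi$ is at most $\inf_Z\ln|(F^n)'|$. By (4.3), the topological pressure of $-t\varphi$ is thus at least $s>0$. The variational principle gives an ergodic measure on $\Sigma$ whose entropy exceeds $t\int\varphi\ge0$.

This measure has no atoms, so it is carried by $\dagger$-free sequences. Outside a countable set, $\omega\mapsto x(\omega)$ is injective and conjugates the shift to $F$. The image measure $\nu$ lives on $\mathcal C_L$ and satisfies $h_{KS}(\nu)>t\lambda(\nu)$. Finally, $\lambda(\nu)>0$ because $|F'|>1$ on the branch intervals. This proves Theorem 1. ∎

### 4.4 The law of escape

We now prove Theorem 2. We first show that if $L\to\infty$ with $s>0$ and $\Phi(s)/\varepsilon\to A\in[0,\infty)$, then

$$\tilde P_L(s):=\sum_ne^{-sn}P_L(n)\sim\frac{\Phi(s)}{s\,\varepsilon}\,I(A).\tag{4.4}$$

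Take $u=0$ and a small $\delta>0$. Put $g_+=\rho^{\rm in}$. Let $g_-$ be the part of $\rho^{\rm in}_{0,s}$ that comes from points with $|X_\tau|\le\delta L/2$. Then $g_-\to\rho^{\rm in}$ uniformly. Extend both functions periodically and set $H_\pm=\sum_mQ_\pm^mg_\pm$, where $g_\pm$ is cut off to the cells of $Q_\pm$.

Decomposing surviving orbits into excursions gives

$$\frac1L\int q_{0,s}1_{\{V^*\le\delta L/2\}}H_-\,dx\ \le\ \tilde P_L(s)\ \le\ O\Bigl(\frac{\Phi(s)}s\Bigr)+\frac1L\int q_{0,s}H_+\,dx.\tag{4.5}$$

The upper bound includes every surviving orbit, and its first term is (2.5). The lower bound counts only orbits whose returns lie in the inner cells, and whose first and current excursions are too short to reach the boundary.

Let $\psi_0\in BV$ solve $(1-\mathcal L)\psi_0=\rho^{\rm in}-\rho$, and extend it periodically. Apply Lemma 4 to the profiles $\phi_\pm$ of Lemma 3(c). Add $\varepsilon\psi_0$ to the resulting functions, and call the sums $W_\pm$. Then

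$$\varepsilon^{-1}(1-\hat{\mathcal L}_{s,0})W_\pm=(\mathcal A\phi_\pm+A\phi_\pm-1)(j/L)\,\rho+\rho^{\rm in}+o(1).$$

For large $L$, $W_+$ is positive everywhere and $W_-$ is negative outside the inner cells. On the respective ranges of cells we therefore have

$$(1-Q_+)W_+\ge\varepsilon g_+,\qquad(1-Q_-)W_-\le\varepsilon g_-.$$

The operators $Q_\pm$ are positive and have $L^1$ norm at most $e^{-s}$. Summing their Neumann series gives $\varepsilon H_+\le W_+$ and $\varepsilon H_-\ge W_-$.

Insert these bounds into (4.5). We have $\int q_{0,s}\,d\mu\sim\Phi(s)/s$, and by (2.2) the restriction on $V^*$ does not change this. Hence the limit points of $s\varepsilon\tilde P_L(s)/\Phi(s)$ lie between $\int_\delta^{1-\delta}\phi_-$ and $\int_0^1\phi_+$. Letting $\delta\to0$ proves (4.4).

Now let $L,n\to\infty$ with $\Phi(1/n)/\varepsilon\to A_0<\infty$. By Proposition 1 and Theorem 1, $x_{L,n}\sim\varepsilon/\Phi(1/n)$. Consider the decreasing functions

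$$t\mapsto\frac{\varepsilon}{\Phi(1/n)}\,P_L(\lfloor tn\rfloor).$$

By (4.4) with $s=r/n$, their Laplace transforms converge to $r^{\alpha-1}I(A_0r^\alpha)$ for every $r>0$. By the continuity theorem and monotonicity, the functions converge pointwise whenever this limit is the transform of a continuous function.

If $A_0>0$, the limit is the transform of $A_0^{-1}\mathcal S(t^\alpha/A_0)$. So $P_L(n)\to\mathcal S(1/A_0)$. Both $P_L(n)$ and $\mathcal S(x_{L,n})$ are monotone in $n$, and $\mathcal S$ decreases continuously from $1$ to $0$. The first claim follows.

If $A_0=0$ and $\alpha<1$, the limit is the transform of $I(0)t^{-\alpha}/\Gamma(1-\alpha)$. Since $E_\alpha(-x)\sim1/(\Gamma(1-\alpha)x)$ as $x\to\infty$,

$$P_L(n)\sim\frac{I(0)}{\Gamma(1-\alpha)\,x_{L,n}}\sim\mathcal S(x_{L,n}).$$

This gives the relative error along sequences with $x_{L,n}\to\infty$. For bounded $x_{L,n}$ it follows from the first claim. ∎

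### 4.5 The formalism worked out for the Pomeau-Manneville map

**Example 2 (subdiffusion).** Take (2.1) with $v_0=0$ and $z>2$, so that $\alpha=1/(z-1)$ and $\beta=2$. Define the *generalized escape rate* $\gamma_L=\lambda_\alpha(1-d_L)$. For every $a>2^{z-1}$,

$$K=\frac{2}{\Gamma(1+\alpha)}\lim_{L\to\infty}\Bigl(\frac L\pi\Bigr)^2\gamma_L,\qquad P_L(n)\sim\sum_{m\text{ odd}}\frac8{\pi^2m^2}E_\alpha(-m^2\gamma_Ln^\alpha),$$

where the second relation holds as $L\to\infty$, uniformly in $n$. At long times it reads

$$P_L(n)\sim\frac{\pi^2}{12\,\Gamma(1-\alpha)\,\gamma_Ln^\alpha}.$$

So the dimension of the repeller also fixes the amplitude of the algebraic decay.

For $1<z<2$ diffusion is normal, but the traps make the exponential escape rate vanish for every $L$. The classical formula then fails, while Theorem 1 still gives $D$. At $z=2$ both $\langle X_n^2\rangle$ and $S_n$ grow like $n/\ln n$, and Theorem 1(b) gives their ratio.

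**Example 3 (superdiffusion).** Take (2.1) with $v_0\ne0$. For $\frac32<z<2$ we have $\alpha=1$ and $\beta=1/(z-1)\in(1,2)$. Then (1.1) expresses the Lévy diffusion coefficient through the ordinary Ljapunov exponent and $d_L$.

For $z>2$ the motion is ballistic, with $\alpha=\beta=1/(z-1)$. Equation (3.2) no longer applies, but (4.1) does. If $\mu(R>n)\sim c_0n^{-\alpha}$, then $c_\Phi=c_0\Gamma(1-\alpha)$ and $c_\Psi=c_\Phi|v_0|^\alpha\cos(\pi\alpha/2)$. Hence, independently of $a$,

$$\lambda_\alpha\lim_{L\to\infty}L^\alpha(1-d_L)=\Lambda_1|v_0|^\alpha\cos(\pi\alpha/2).$$

**Remark.**

1. As a check, the uniformly expanding map $B_4$ of [Kla08] has $d_L=\ln[2+2\cos(\pi/(L+1))]/\ln4$ and $\lambda=\ln4$. Formula (1.1) gives the known value $D=1/4$.

2. Both $\lambda(\nu)$ and Krengel's entropy $h(\nu)$ scale linearly with the mass of a finite measure $\nu$. Normalize the measures in (4.1) by $\lambda(\nu)=\lambda_\alpha$ instead of by total mass. Then (1.1) takes the form of the classical formula,
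$$D=\lim_{L\to\infty}\frac{L^\beta}{\Lambda_1}\,\inf_\nu\,[\lambda(\nu)-h(\nu)].$$

3. Our results are consistent with the collapse of stretching reported in [BK25]. That effect concerns orbits conditioned to survive for a long time with a fixed hole, and this conditioned stretching does not enter (1.1).

## 5 Summary

For one-dimensional intermittent maps we have answered the closing question of [Kla08]. The anomalous diffusion coefficient is the product of the generalized Ljapunov exponent and the scaled codimension of the repeller. The same two quantities determine the escape from a long chain, and in the subdiffusive case they do so with vanishing relative error at all times. The proofs need neither a Markov partition nor independent jumps.

The results give the leading order in $L$ and rely on marginal points of power law type. An open question is whether (1.1) persists in Hamiltonian systems with sticky islands, where no comparable induced map is known in general.
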